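\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem*{theos}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Bx}{\mathcal{B}}
\newcommand{\CR}{(\mathrm{CR}_k)}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The Chow--Rashevski Theorem and Normal Geodesics\\ in Banach Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

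\begin{document}
\maketitle

\begin{abstract}
We prove the Chow--Rashevski theorem on arbitrary Banach manifolds. We find the weaker bracket condition that is equivalent to a H\"older bound on the distance, derive two-sided ball-box estimates from it, and show that it characterizes exact controllability for separable analytic structures. We also determine the optimal regularity of the Hamiltonian vector field of a weak metric under which its trajectories are local geodesics.
\end{abstract}

\section*{Introduction}

A sub-Riemannian structure on a finite dimensional manifold $M$ singles out the curves tangent to a distribution $\Delta\subset TM$, called horizontal, and measures their length with a metric $g$. This yields a distance $d$. Two groups of results underlie the theory \cite{Bel,Mon}:
\begin{itemize}
\item \textit{Controllability.} If the brackets of horizontal vector fields span $TM$, any two points are joined by a horizontal curve (Chow, Rashevski), and the ball-box theorem describes the small balls of $d$. For analytic structures, the bracket condition is also necessary \cite{Nag}.
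\item \textit{Geodesics.} The projections of the normal Hamiltonian flow minimize length locally.
\end{itemize}

Arguill\`ere \cite{Arg} extended this framework to Banach manifolds. He proved exact controllability under a \textit{strong} Chow--Rashevski condition, in which all entries of each bracket but one come from a fixed finite list of vector fields. He left open the Chow--Rashevski and ball-box theorems in their exact form \cite[Sections 2.1 and 2.4]{Arg}. The other general results known to us give dense orbits \cite{DS,KL,KM}, or concern enlarged orbits that contain limits of endpoints of horizontal curves \cite{LP}. Exact controllability is also known for groups of diffeomorphisms \cite{AC,AT}.

This paper settles both problems, and puts the theorem of \cite{Arg} on geodesics in optimal form. Section 1 introduces the main tool, which we call integrated brackets. In Section 2, we remove the strong condition.

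\begin{theos}
Assume that the brackets of horizontal vector fields span every tangent space of a connected Banach manifold. Then any two points are joined by a horizontal curve, and each point has a chart in which $d(q,q')\leq C|q-q'|^{1/k}$ for some integer $k$.
\end{theos}

It is in fact enough that sums of boundedly many brackets, with bounded entries, come within distance $1/2$ of every vector of the unit ball. We call this the \textit{bounded Chow--Rashevski property}. It is strictly weaker than the usual one, and for strong metrics it is equivalent to the H\"older estimate (Theorem \ref{th:chow}). It implies two-sided ball-box estimates in exponential form. The classical estimates in coordinates hold if and only if a certain flag of tangent subspaces is closed and complemented (Theorem \ref{th:bb}). Their variant for weak metrics conjectured in \cite{Arg} is false.

In Section 3, we show that the bounded property cannot be weakened.

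\begin{theos}
For a real analytic structure with separable fibers on a second countable Banach manifold, every orbit is either open or meagre. If the manifold is connected, the structure is exactly controllable if and only if the bounded Chow--Rashevski property holds at every point.
\end{theos}

Section 4 concerns geodesics of weak metrics, which were studied in \cite{GMV,Arg}. The theorem of \cite[Section 3.5]{Arg} requires a Hamiltonian vector field of class $\mathcal C^2$ on a dense sub-bundle of $T^*M$. Theorem \ref{th:ham} gives the following.

\begin{theos}
Consider a sub-bundle of $T^*M$, dense or not, which is constant in suitable charts, and on which the maximizing control is continuous. If the Hamiltonian vector field is locally Lipschitz on this sub-bundle, its integral curves project to local geodesics. This fails for every weaker modulus of continuity.
\end{theos}

Two questions are not answered here: we give no necessary and sufficient condition for the controllability of non-analytic structures, and we do not characterize the elusive geodesics of \cite{AT,Arg}.

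\section{Brackets in Banach sub-Riemannian geometry}

\subsection{Notations}

We use the setting of \cite{Arg}. Let $M$ be a connected Hausdorff smooth manifold modelled on a Banach space $\B$, let $\h\to M$ be a smooth Banach bundle with fiber $\HH$, and let $\xi:\h\to TM$ be a smooth bundle morphism. The metric $g$ is a smooth positive definite form on $\h$. It is \textit{strong} if it induces the topology of the fibers. A horizontal curve solves $\dot q=\xi_qu$ with $u$ square integrable. Its length is $\int\sqrt{g(u,u)}$ and its action is $\frac12\int g(u,u)$. The infimum of lengths is $d$, and the \textit{orbit} of $q$ is the set of points joined to $q$ by a horizontal curve.

A horizontal vector field is a field $\xi w$, with $w$ a smooth local section of $\h$. We let $\Delta^k_q$ be the span of the values at $q$ of the brackets of at most $k$ such fields, and $\mathcal L_q=\bigcup_k\Delta_q^k$. We write $Yf=Df\cdot Y$ and $[X,Y]=DY\cdot X-DX\cdot Y$, and $e^Y$ is the time-one flow of $Y$.

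Fix a chart $U\subset\B$ centered at $q_0=0$ and a trivialization of $\h$ over it. We shrink $U$ so that $g$, and the finitely many derivatives of $\xi$ that we use, are bounded. A \textit{control} is an element $u$ of $L^1(0,1;\HH)$, with norm $\|u\|$. We denote by $P_u(q)$ the endpoint of its trajectory from $q$ in $U$, and set
$$\rho(q,q')=\inf\{\|u\|\mid P_u(q)=q'\}.$$
Controls can be reversed, and any sequence of them with summable norms can be concatenated. A change of time makes any control bounded, so $d\leq C\rho$. Also $|q-q'|\leq C\rho(q,q')$. If $g$ is strong, short curves issued near $0$ stay in $U$, and $\rho\leq Cd$ whenever $d$ is small. \textit{For strong metrics, $\rho$ may therefore be replaced by $d$ in all our statements.}

In Sections 1 and 2, the scale $r$ is small and all points are close to $0$. The constants $C$, and those implied by $O(\cdot)$, do not depend on $r$, on the points or on the controls.

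\subsection{Definitions}

For $a\in\HH$, let $X_a(q)=\xi_qa$, and put
$$b_j(a_1,\dots,a_j)=[X_{a_1},[X_{a_2},\dots,X_{a_j}]\dots].$$
Let $\Sigma_N^k(q)$ be the set of sums of at most $N$ vectors $b_j(a_1,\dots,a_j)(q)$ with $j\leq k$ and $|a_i|\leq N$.

\begin{defi}
The \textbf{bounded Chow--Rashevski property} $\CR$ holds at $q$ if, for some $N$, every vector of the unit ball of $\B$ is within distance $1/2$ of an element of $\Sigma^k_N(q)$.
\end{defi}

Theorem \ref{th:chow} will show that this does not depend on the chart or on the trivialization.

\begin{lem}\label{lem:baire}
The value at $q$ of a bracket of $\xi w_1,\dots,\xi w_k$ lies in $\Sigma_N^k(q)$, with $N$ bounded in terms of $k$ and of the $k$-jets of $\xi$ and the $w_i$ at $q$. If $\Delta^k_q=\B$, then $\CR$ holds at $q$. If $\mathcal L_q=\B$, then $\CR$ holds at $q$ for some $k$.
\end{lem}

\begin{proof}
Let $w,\omega_1,\dots,\omega_l$ be smooth maps to $\HH$, and $W(q)=b_l(\omega_1(q),\dots,\omega_l(q))(q)$. Then, pointwise,
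$$[\xi w,W]=b_{l+1}(w,\omega_1,\dots,\omega_l)+\sum_ib_l(\omega_1,\dots,D\omega_i\cdot\xi w,\dots,\omega_l)-\xi(Dw\cdot W).$$
The first assertion follows by induction and the Jacobi identity. Hence $\Delta_q^k=\bigcup_N\Sigma^k_N(q)$ and $\mathcal L_q=\bigcup_N\Sigma_N^N(q)$. If one of these unions is $\B$, Baire's theorem shows that one of its terms $\Sigma^k_N(q)$ is dense in a ball. Then $\Sigma^k_{2N}(q)$, which contains $\Sigma^k_N(q)-\Sigma^k_N(q)$, is dense in a ball centered at $0$. Rescaling the first entry of each bracket gives $\CR$.
\end{proof}

\subsection{Integrated brackets}

\begin{defi}
The \textbf{integrated bracket} of length $j$ of a control $u$ is the smooth vector field
$$I_j(u)=\int_{0<t_1<\dots<t_j<1}b_j(u(t_1),\dots,u(t_j))\,dt_1\cdots dt_j.$$
\end{defi}

Fix $k\geq1$. For $j\leq k$, we set
$$\K_j=\{I_j(u)\mid\|u\|\leq1\},\qquad\K^j=\K_1+\dots+\K_j,\qquad\Bx(r)=r\K_1+r^2\K_2+\dots+r^k\K_k,$$
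$$\D_j=\bigcup_{\lambda>0}\lambda\K^j,\qquad F_j=\{Y(0)\mid Y\in\D_j\}.$$
The sets $\K_j$ are bounded in $\mathcal C^k(U)$. Since $I_j$ is homogeneous, $\lambda\K_j$ increases with $\lambda>0$.

\begin{propo}\label{prop:main}
There is a constant $C$ with the following properties.
\begin{enumerate}
\item We have $\K_j\pm\K_j\subset C\K_j$, and $[\K_i,\K_j]\subset C\K_{i+j}$ for $i+j\leq k$. If $Y_n\in\K_j$ for all $n\geq0$, then $\sum_n2^{-n}Y_n\in C\K_j$.
\item If $\|u\|\leq r$, there is $Y\in\Bx(Cr)$ such that $P_u=e^Y+O(r^{k+1})$.
\item If $Y\in\Bx(r)$, there is $u$ with $\|u\|\leq Cr$ such that $P_u=e^Y+O(r^{k+1})$.
\end{enumerate}
\end{propo}

\begin{proof}
\textit{Step 1: signatures.} Let $T=\bigoplus_{j=0}^kT_j$, where $T_j$ is the $j$-th projective tensor power of $\HH$ and products of degree greater than $k$ vanish. Let $\mathfrak l=\bigoplus_j\mathfrak l_j$ be the closed Lie subalgebra generated by $\HH$. Chen's signature \cite{Chen} is the continuous map
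$$S(u)=1+\sum_{j=1}^kS_j(u),\qquad S_j(u)=\int_{t_1<\dots<t_j}u(t_1)\otimes\dots\otimes u(t_j)\,dt.$$
It turns concatenation into product and reversal into inverse. Moreover $\log S(u)\in\mathfrak l$, by the Campbell--Hausdorff formula for step functions and by density in general.

Let $\mathsf D(a_1\otimes\dots\otimes a_j)=[a_1,[a_2,\dots,a_j]\dots]$. We use two classical identities \cite[Chapter 1]{Reu}, which extend by continuity: $\mathsf Dx=jx$ for $x\in\mathfrak l_j$, and $\mathsf D(xy)=[x,\mathsf Dy]$ for $x\in\mathfrak l$ and $y$ without constant term. Put $K_j=\{\mathsf DS_j(u)\mid\|u\|\leq1\}$.

\textit{Step 2: Lie polynomials.} Let $u_1,\dots,u_m$ have norm at most $1$, and write $\log S(u_i)=\sum_jx_{ij}$ with $x_{ij}\in\mathfrak l_j$. We claim that, for any Lie polynomial $\ell$ in the $x_{ij}$,
\begin{equation}\label{eq:word}
e^\ell=S(w)\quad\text{with}\quad\|w\|\leq C_\ell,
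\end{equation}
where $C_\ell$ depends only on $k$ and on the formal polynomial.

Let $\mathfrak n$ be the free Lie algebra on letters $e_{ij}$ of weight $j$, modulo weights greater than $k$. It is finite dimensional and nilpotent. The additive group generated by the curve $(s,s^2,\dots,s^k)$ has interior points, by the Vandermonde determinant, so it is $\R^k$. Hence the elements $n_i(s)=\exp\sum_js^je_{ij}$ generate the abelianization of $\exp\mathfrak n$. By nilpotency, they generate $\exp\mathfrak n$. So the exponential of the formal polynomial is a fixed word in the $n_i(s)^{\pm1}$. The homomorphism $e_{ij}\mapsto x_{ij}$ sends $n_i(s)$ to $S(su_i)$, and \eqref{eq:word} follows.

\textit{Step 3: consequences.} Expanding $S(u_i)=\exp\sum_jx_{ij}$ and applying the two identities shows that $\mathsf DS_j(u_i)$ is a fixed Lie polynomial of weight $j$ in $x_{i1},\dots,x_{ij}$. By \eqref{eq:word} and scaling, we get
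\begin{equation}\label{eq:real}
x\in\textstyle\sum_jr^jK_j\quad\Longrightarrow\quad e^x=S(w)\ \text{with}\ \|w\|\leq Cr.
\end{equation}
Conversely, if $\ell$ is homogeneous of weight $j$, write $e^{\ell/j}=S(w)$. Then $\mathsf DS_j(w)=\ell$, so $\ell$ lies in a fixed multiple of $K_j$. This gives $K_j\pm K_j\subset CK_j$, $[K_i,K_j]\subset CK_{i+j}$ and, after scaling,
\begin{equation}\label{eq:log}
\|u\|\leq r\quad\Longrightarrow\quad\log S(u)\in\textstyle\sum_j(Cr)^jK_j.
\end{equation}
Finally, let $x_n\in K_j$. Write $e^{x_n/j}=S(w_n)$ with $\|w_n\|\leq C$, and let $w$ be the concatenation of the controls $2^{-n/j}w_n$. Then $\mathsf DS_j(w)=\sum_n2^{-n}x_n$, so this sum lies in $CK_j$.

\textit{Step 4: vector fields.} Define a continuous linear map $\Xi:T\to\mathcal C^k(U,\B)$ by $\Xi(1)=\id$ and $\Xi(a_1\otimes\dots\otimes a_j)=X_{a_1}\cdots X_{a_j}\id$. Up to degree $k$, it preserves brackets on $\mathfrak l$, and $\Xi(xy)$ is the derivative of $\Xi(y)$ along $\Xi(x)$ when $x\in\mathfrak l$. In particular $\Xi(K_j)=\K_j$, and item 1 follows from Step 3.

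For smooth $f$, iterating the fundamental theorem of calculus gives
\begin{equation}\label{eq:cf}
f\circ P_u=f+\sum_{j=1}^k\int_{t_1<\dots<t_j}X_{u(t_1)}\cdots X_{u(t_j)}f\,dt+O(\|u\|^{k+1}).
\end{equation}
Let $\|u\|\leq r$, $x=\log S(u)$ and $Y=\Xi(x)$. Then $P_u=\Xi(e^x)+O(r^{k+1})$ by \eqref{eq:cf}. On the other hand, $e^Y=\sum_{m\leq k}Y^m\id/m!+O(r^{k+1})$. Expand this sum in the components $x_j=O(r^j)$ of $x$. The terms of degree at most $k$ add up to $\Xi(e^x)$, and the others are $O(r^{k+1})$. Hence $P_u=e^Y+O(r^{k+1})$, and items 2 and 3 follow from \eqref{eq:log} and \eqref{eq:real}.
\end{proof}

Thus each $\D_j$ is a vector space, and $[\D_i,\D_j]\subset\D_{i+j}$ for $i+j\leq k$.

\begin{lem}\label{lem:comp}
For each $N$, there is $\Lambda$ such that $\Sigma_N^j(0)\subset\Lambda\K^j(0)$. For each $\Lambda$ and $\eps>0$, there is $N$ such that every element of $\Lambda\K^j(0)$ is within $\eps$ of $\Sigma^j_N(0)$. In particular, $\Delta^j_0\subset F_j\subset\overline{\Delta_0^j}$.
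\end{lem}

\begin{proof}
The first assertion follows from Proposition \ref{prop:main}(1), since $\K_1=\{X_a\mid|a|\leq1\}$. For the second, let $\|u\|\leq1$. Cut $[0,1]$ into $n$ consecutive intervals on which $\int|u|\leq1/n$, and let $a_1,\dots,a_n$ be the integrals of $u$ over them. The part of $I_j(u)$ where two times share an interval is $O(1/n)$. The rest is $\sum_{m_1<\dots<m_j}b_j(a_{m_1},\dots,a_{m_j})$.
\end{proof}

\begin{lem}\label{lem:open}
Let $F$ be a closed subspace of $\B$ that contains $\D_j(q)$. Assume that each vector of the unit ball of $F$ is within $1/2$ of an element of $\Lambda\K^j(q)$. Then each $v\in F$ belongs to $C\Lambda|v|\K^j(q)$. The assumption holds for some $\Lambda$ if $F=\D_j(q)$.
\end{lem}

\begin{proof}
By iteration, a unit vector of $F$ equals $\sum_n2^{-n}Y_n(q)$ with $Y_n\in\Lambda\K^j$, and Proposition \ref{prop:main}(1) applies. If $F=\bigcup_nn\K^j(q)$, argue with Baire's theorem as in Lemma \ref{lem:baire}, using $\K^j-\K^j\subset C\K^j$.
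\end{proof}

\begin{lem}\label{lem:end}
If $\rho(0,v)\leq r$ and $j\leq k$, there is $Y\in C\K^j$ with $|Y(0)-v|\leq Cr|v|+Cr^{j+1}$.
\end{lem}

\begin{proof}
Proposition \ref{prop:main}(2), with $j$ in place of $k$, gives $Y\in C\K^j$ with $\|DY\|\leq Cr$ and $e^Y(0)=v+O(r^{j+1})$. By Gronwall's lemma, $|e^Y(0)-Y(0)|\leq Cr|Y(0)|$. Hence $|Y(0)|\leq2|v|+Cr^{j+1}$, and the claim follows.
\end{proof}

\section{Exact controllability and ball-box estimates}

\subsection{Examples}

We first compare $\CR$ with other bracket conditions. The product of Heisenberg groups on $\ell^2\times\ell^2\times\ell^1$ satisfies $\Delta^2_q=T_qM$, hence $(\mathrm{CR}_2)$, but not the strong condition \cite[Section 2.4]{Arg}.

\begin{example}[$\CR$ does not imply $\mathcal L_q=T_qM$]\label{ex:strict}
Let $Z$ be the space of Hilbert--Schmidt matrices. Choose a sequence $(z_n)$ that is dense in the unit ball of $Z$, with $z_n$ supported in $\{1,\dots,n-1\}^2$. For $a,b\in\ell^2$, put
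$$\beta(a,b)=\tfrac14\,a\otimes b+\sum_na_nb_nz_n.$$
On $M=\ell^2\times\ell^2\times Z$, let $\xi_{(x,y,z)}(a,b)=(a,b,\beta(x,b))$. Then $\mathcal L_0=\ell^2\times\ell^2\times\operatorname{span}\beta(\ell^2,\ell^2)$. Since $|\beta(e_n,e_n)-z_n|=1/4$, the property $(\mathrm{CR}_2)$ holds at $0$.

Suppose that $z=\operatorname{diag}(2^{-n})$ lies in this span. Then $z=\frac14A+\sum_nA_{nn}z_n$, where $A=\sum_ia^i\otimes b^i$ is a finite sum with the $a^i$ independent and the $b^i$ independent. Both families stay independent when restricted to some $\{1,\dots,m_0\}$. Let $\alpha_m$ and $\alpha_m'$ be the $\ell^2$-norms of the two families restricted to $\{n>m\}$, where $m\geq m_0$. On the block $\{n>m\}\times\{n\leq m_0\}$, the matrix $A$ has norm at least $c\alpha_m$, with $c>0$ fixed, while $z$ and $z_1,\dots,z_m$ vanish. So
$$c\alpha_m\leq4\sum_{n>m}|A_{nn}|\leq4\alpha_m\alpha_m'.$$
The transposed block gives the same bound for $\alpha_m'$. As both sequences tend to $0$, they vanish for large $m$. Then $A$ and $z$ have finite support, which is false.
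\end{example}

\begin{example}[Series of brackets are not enough]
This is a variant of \cite[Section 2.2.3]{Arg}. On $\ell^2\times\ell^2\times\ell^1$, consider $\dot x=a$, $\dot y=b$, $\dot z_n=x_n^2b_n$. Every tangent vector at $0$ is an absolutely convergent series of brackets. However, curves issued from $0$ satisfy $|z_n(1)|\leq\|a_n\|_{L^2}^2\|b_n\|_{L^2}$, so $\sum_n|z_n(1)|^{2/3}<\infty$. The orbit of $0$ has empty interior.
\end{example}

\subsection{Statement and proof of the theorem}

\begin{theo}\label{th:chow}
For $q_0\in M$ and $k\geq1$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\CR$ holds at $q_0$;
\item[(b)] $F_k=T_{q_0}M$;
\item[(c)] $\rho(q,q')\leq C|q-q'|^{1/k}$ for all $q,q'$ near $q_0$;
\item[(d)] $\rho(q_0,q)=o(|q-q_0|^{1/(k+1)})$ as $q\to q_0$.
\end{enumerate}
They hold if $\Delta^k_{q_0}=T_{q_0}M$, and they hold for some $k$ if $\mathcal L_{q_0}=T_{q_0}M$.
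\end{theo}

\begin{proof}
The last sentence is Lemma \ref{lem:baire}. Lemmas \ref{lem:comp} and \ref{lem:open} show that (a) and (b) are equivalent. Clearly (c) implies (d).

Assume (b). By Lemma \ref{lem:open}, some $\Lambda\K^k(0)$ contains the unit ball. The fields of $\Lambda\K^k$ are uniformly Lipschitz, so the assumption of Lemma \ref{lem:open} holds at each $q$ near $0$, with the same $\Lambda$. Therefore
\begin{equation}\label{eq:lift}
v\in C|v|\K^k(q)\qquad\text{for all }v\in\B\text{ and all }q\text{ near }0.
\end{equation}
We now use the iteration of Graves \cite{Gra}, in the higher order form familiar from \cite{Fra}. Given $q$ and $q'$, let $v=q'-q$, and choose $Y\in C|v|\K^k$ with $Y(q)=v$. Then $Y\in\Bx(C|v|^{1/k})$ and $e^Y(q)=q'+O(|v|^2)$. Proposition \ref{prop:main}(3) yields a control $u$ such that
$$\|u\|\leq C|v|^{1/k},\qquad|P_u(q)-q'|\leq C|v|^{1+1/k}\leq|v|/2.$$
Repeat this from $P_u(q)$, with the same target $q'$. The successive points converge to $q'$, and the $n$-th control has norm at most $C(2^{-n}|v|)^{1/k}$. Their concatenation joins $q$ to $q'$, which proves (c).

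Assume (d), and fix $\eta>0$. For small $\delta$, every $v$ with $|v|\leq\delta$ satisfies $\rho(0,v)\leq r=(\eta\delta)^{1/(k+1)}$. Lemma \ref{lem:end} gives $Y\in C\K^k$ with $|Y(0)-v|\leq C(r+\eta)\delta$. This is at most $\delta/2$ if $\eta$, and then $\delta$, are small enough. Lemma \ref{lem:open}, with $\Lambda=C/\delta$, gives (b).
\end{proof}

\begin{cor}
Assume that $\mathcal L_q=T_qM$ for all $q$, or only that each point satisfies $\CR$ for some $k$. Then any two points are joined by a horizontal curve, and $d$ is continuous. If $g$ is strong, $d$ induces the manifold topology.
\end{cor}

\begin{proof}
By (c), the orbits are open, and they partition the connected manifold $M$. The rest follows from (c) and the comparisons between $d$, $\rho$ and $|q-q'|$ in Section 1.1.
\end{proof}

\subsection{The ball-box theorem}

The first part below is modelled on the theorem of Nagel, Stein and Wainger \cite{NSW}. The second adapts Bella\"iche's construction of privileged coordinates \cite{Bel}.

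\begin{theo}\label{th:bb}
Assume that $\CR$ holds at $q_0$.
\begin{enumerate}
\item For all $q$ near $q_0$ and all small $r$,
$$\{e^Y(q)\mid Y\in\Bx(r/C)\}\subset\{q'\mid\rho(q,q')\leq r\}\subset\{e^Y(q)\mid Y\in\Bx(Cr)\}.$$
\item The spaces $F_1,\dots,F_k$ are closed and complemented in $T_{q_0}M$ if and only if there is a smooth chart centered at $q_0$, with values in a product of Banach spaces $\B_1\times\dots\times\B_k$, in which
\begin{equation}\label{eq:bb}
\frac1C\sum_{j=1}^k|x_j|^{1/j}\leq\rho(q_0,x)\leq C\sum_{j=1}^k|x_j|^{1/j}\qquad\text{near }q_0.
\end{equation}
\end{enumerate}
\end{theo}

\begin{proof}
\textit{Part 1.} If $Y\in\Bx(r)$, Proposition \ref{prop:main}(3) and Theorem \ref{th:chow}(c) give $\rho(q,e^Y(q))\leq Cr+Cr^{(k+1)/k}$. This is the first inclusion.

Let $\rho(q,q')\leq r$. Proposition \ref{prop:main}(2) gives $Y_0\in\Bx(Cr)$ with $e^{Y_0}(q)=q'+O(r^{k+1})$. Given $Y_n$, let $v_n=q'-e^{Y_n}(q)$. By \eqref{eq:lift}, choose $Z_n\in C|v_n|\K^k$ with $Z_n(q)=v_n$, and set $Y_{n+1}=Y_n+Z_n$. If $Y$ and $Z$ are $O(r)$ in $\mathcal C^1$, Gronwall's lemma gives
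$$e^{Y+Z}(q)=e^Y(q)+Z(q)+O(r\|Z\|_{\mathcal C^1}).$$
By induction, the $Y_n$ stay $O(r)$ in $\mathcal C^1$, and $|v_{n+1}|\leq Cr|v_n|\leq|v_n|/2$. By Proposition \ref{prop:main}(1), $\sum_nZ_n\in Cr^{k+1}\K^k$. So $Y=\lim Y_n$ belongs to $\Bx(Cr)$, and $e^Y(q)=q'$.

\textit{Part 2: construction of the chart.} Assume that the $F_j$ are closed and complemented. Write $F_j=\B_1\oplus\dots\oplus\B_j$, with continuous projections $\pi_j:\B\to\B_j$. By Lemma \ref{lem:open}, each $v\in F_j$ has a \textit{lift}, that is, a field $Y\in C|v|\K^j$ with $Y(0)=v$.

Fix $j\geq2$. Call a word $Y_1\cdots Y_l$ \textit{light} if $Y_i\in\D_{w_i}$ with $\sum_iw_i<j$. We construct polynomials $f_n:\B\to\B_j$ such that $Y_1\cdots Y_lf_n(0)=0$ for all light words of length $l\leq n$. We can take $f_1=\pi_j$.

Given $f_n$, consider $Y_1\cdots Y_{n+1}f_n(0)$ on light words. Exchanging two neighbouring letters changes the word by a light word of length $n$, so this expression is symmetric. It depends on $Y_1$ only through $Y_1(0)$, so the same holds for each letter. For $v_i\in\B_{w_i}$, let $\mu(v_1,\dots,v_{n+1})$ be its value on lifts of the $v_i$ if $\sum_iw_i<j$, and $0$ otherwise. The bound on the lifts makes $\mu$ a continuous symmetric multilinear map on $\B$. Decomposing each $Y_i(0)$ along the $\B_w$ shows that
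$$Y_1\cdots Y_{n+1}f_n(0)=\mu(Y_1(0),\dots,Y_{n+1}(0))$$
on light words. Hence $f_{n+1}(q)=f_n(q)-\mu(q,\dots,q)/(n+1)!$ has the required property.

Set $\psi_1=\pi_1$, and $\psi_j=f_{j-1}$ for $j\geq2$. Then $\psi=\sum_j\psi_j$ satisfies $D\psi(0)=\id$, and we use it as our chart. Since $X_{a_1}\cdots X_{a_l}\psi_j(0)=0$ for $l<j$, formula \eqref{eq:cf} gives $|x_j|\leq C\rho(0,x)^j$. This is the lower bound in \eqref{eq:bb}.

\textit{Part 2: the upper bound.} Let $|x_j|\leq r^j$ for all $j$. Starting from $y_1=0$, we construct points $y_1,\dots,y_{k+1}$ such that
$$\rho(0,y_m)\leq Cr,\qquad|\pi_i(x-y_m)|\leq Cr^{\max(i,m)}\quad\text{for all }i.$$
Given $y_m$, the vector $v=\sum_{i\leq m}\pi_i(x-y_m)$ lies in $F_m$ and is $O(r^m)$. Its lift $Y$ lies in $Cr^m\K^m\subset\Bx(Cr)$. Put $y_{m+1}=e^Y(y_m)$. Part 1 gives $\rho(0,y_{m+1})\leq Cr$. As $y_m=O(r)$, we have $y_{m+1}=y_m+v+O(r^{m+1})$, which is the required estimate for $i\leq m$. For $i>m$, both $\pi_ix$ and $\pi_iy_{m+1}$ are $O(r^i)$, the latter by the lower bound. In the end $|x-y_{k+1}|\leq Cr^{k+1}$, and Theorem \ref{th:chow}(c) gives $\rho(0,x)\leq Cr$.

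\textit{Part 2: the converse.} Work in a chart where \eqref{eq:bb} holds, and let $G_j=\B_1\times\dots\times\B_j$. If $Y\in\K^j$, then $r^jY\in\Bx(r)$. So the point $e^{r^jY}(0)=r^jY(0)+O(r^{2j})$ is at distance $O(r)$ from $0$, and its components of index greater than $j$ are $O(r^{j+1})$. Hence $F_j\subset G_j$.

If $v\in G_j$ and $|v|\leq\delta$, then $\rho(0,v)\leq C\delta^{1/j}$. Lemma \ref{lem:end} gives $Y\in C\K^j$ with $|Y(0)-v|\leq C\delta^{1+1/j}$, which is at most $\delta/2$ for small $\delta$. By Lemma \ref{lem:open}, $F_j=G_j$.
\end{proof}

\begin{remark}
If the spaces $\Delta_{q_0}^j$ are closed and complemented, they coincide with the $F_j$ by Lemma \ref{lem:comp}, and \eqref{eq:bb} holds. On the other hand, \eqref{eq:bb} can fail under the strong condition of \cite{Arg}. On $\R\times\ell^2$, take $\xi_{(t,z)}(s,a)=(s,(A+t)a)$ with $A=\operatorname{diag}(1/n)$. Then $T_qM=\Delta_q+[\Delta,\partial_t]_q$ everywhere, but $F_1=\R\times A\ell^2$ is not closed at the origin.
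\end{remark}

\begin{remark}
It is conjectured in \cite[Section 2.4]{Arg} that, for weak metrics, the upper ball-box estimate holds with the norm of $\HH$ replaced by that of $g_{q_0}$. For $\xi=\id$, this would mean $d(0,q)^2\leq Cg_0(q,q)$ near $0$. Take $g_q(a,a)=\langle Aa,a\rangle+\langle q,a\rangle^2$ on $\ell^2$, with $A$ as above. The function $|q|^2/2$ is $1$-Lipschitz for $d$, so $d(0,\eps e_n)\geq\eps^2/2$. But $g_0(\eps e_n,\eps e_n)=\eps^2/n$, and the conjecture fails.
\end{remark}

\section{Analytic structures and the converse theorem}

In finite dimensions, the necessity of the bracket condition follows from the fact that analytic orbits are submanifolds tangent to $\mathcal L$ \cite{Nag}. That argument does not apply here: in Example \ref{ex:strict}, the orbit of $0$ is a neighbourhood of $0$ although $\mathcal L_0\neq T_0M$. We replace it by an estimate whose constants do not depend on the space.

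\subsection{An averaging lemma}

The proof iterates the averaging transformation, as in \cite{Nei}, on balls that shrink to a point.

\begin{lem}\label{lem:cone}
Let $\mathfrak g$ be a real Lie algebra of bounded holomorphic vector fields on the unit ball of a complex Banach space, and let $\sigma=10^{-4}$. Let $t\mapsto Z_t$ be a step function on $[0,1]$ with values in the uniform closure of $\mathfrak g$, such that $\sup|Z_t|\leq\sigma$. If $\dot q=Z_t(q)$, $q(0)=0$ and $x=q(1)$, then
$$\operatorname{dist}(x,\mathfrak g(0))\leq|x|/4.$$
\end{lem}

\begin{proof}
We may assume that $x\neq0$. Let $\|\cdot\|_R$ be the supremum norm on the ball of radius $R$, and $\mathfrak g_R$ the closure of $\mathfrak g$ for this norm. Applying Cauchy's inequality $m$ times, with a loss of radius $R/(2m)$ each time, gives
\begin{equation}\label{eq:cauchy}
\frac1{m!}\|\ad_V^mW\|_{R/2}\leq\Big(\frac{4e\|V\|_R}R\Big)^m\|W\|_R.
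\end{equation}
Put $R_n=2^{-n}$ and $\eps_n=\sigma8^{-n}$. At stage $n$, we have fields $Y_n$ and $Z^n_t$ in $\mathfrak g_{R_n}$, piecewise continuous in $t$, and a curve $q_n$ from $0$ to $x$ in the ball of radius $R_n$, such that
$$\dot q_n=Y_n(q_n)+Z_t^n(q_n),\qquad\|Z_t^n\|_{R_n}\leq\eps_n,\qquad Y_n=\sum_{i<n}\bar Z^i,\qquad\bar Z^i=\int_0^1Z^i_t\,dt.$$
Stage $0$ is given by $Y_0=0$ and $Z^0=Z$.

By Cauchy's inequality, $\|DY_n\|_{R_n}\leq\sum_{i<n}2\eps_i/R_i\leq3\sigma$. Let $s=\sup_t|q_n(t)|$. Then $|\dot q_n-Y_n(0)|\leq\eps_n+3\sigma s$. Therefore $s\leq|x|+2\eps_n+6\sigma s$, and
$$s\leq2|x|+3\eps_n,\qquad|x-Y_n(0)|\leq2\eps_n+6\sigma|x|.$$
If $|x|\geq10\eps_n$, then $|x-Y_n(0)|\leq|x|/4$, and the lemma is proved. Since this happens for large $n$, it remains to construct stage $n+1$ when $|x|<10\eps_n$.

In that case $s\leq23\eps_n$ and $|Y_n(0)|\leq13\eps_n$, so $\|Y_n\|_{R_n}\leq16\sigma R_n$. Put
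$$V_t=\int_0^t(Z^n_\tau-\bar Z^n)\,d\tau,\qquad q_{n+1}(t)=e^{-V_t}(q_n(t)).$$
We have $V_0=V_1=0$ and $\|V_t\|_{R_n}\leq\eps_n$. So $q_{n+1}$ joins $0$ to $x$, and $|q_{n+1}|\leq24\eps_n<R_{n+1}$. By variation of constants, $q_{n+1}$ is a trajectory of
$$(e^{V_t})^*(Y_n+Z^n_t)-\int_0^1(e^{\theta V_t})^*\dot V_t\,d\theta=Y_{n+1}+Z^{n+1}_t,$$
where, expanding the pull-backs in Lie series,
$$Z_t^{n+1}=\sum_{m\geq1}\frac1{m!}\ad_{V_t}^m\Big(Y_n+Z_t^n-\frac{\dot V_t}{m+1}\Big).$$
The field in parentheses has norm at most $18\sigma R_n$. By \eqref{eq:cauchy}, the series converges in $\mathfrak g_{R_{n+1}}$, and
$$\|Z^{n+1}_t\|_{R_{n+1}}\leq18\sigma R_n\sum_{m\geq1}(11\eps_n/R_n)^m\leq396\,\sigma\eps_n\leq\eps_{n+1}.\qedhere$$
\end{proof}

\subsection{Statement and proof of the theorem}

\begin{theo}\label{th:an}
Assume that $M$, $\h$ and $\xi$ are real analytic, and consider the following properties of $q_0\in M$:
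\begin{enumerate}
\item[(a)] $\CR$ holds at $q_0$ for some $k$;
\item[(b)] every ball of $\rho$ centered at $q_0$ is a neighbourhood of $q_0$;
\item[(c)] the orbit of $q_0$ is open;
\item[(d)] the orbit of $q_0$ is not meagre.
\end{enumerate}
Then (a) and (b) are equivalent. If $M$ is second countable and $\HH$ is separable, all four are equivalent. In that case, the structure is exactly controllable if and only if (a) holds at every point.
\end{theo}

\begin{proof}
Theorem \ref{th:chow} shows that (a) implies (b), and each of (b) and (c) implies (d). We prove that (b) implies (a), and that (d) implies (a) in the separable case. Applied at every point of the orbit, the latter also shows that (d) implies (c).

\textit{Step 1: a reference control.} For a sequence of $m$ trivializing charts, let $\mathcal U\subset L^1(0,m;\HH)$ be the open set of controls whose trajectory from $q_0$ lies in the $i$-th chart during $[i-1,i]$. Let $E:\mathcal U\to M$ be the endpoint map. We claim that the charts and $\bar u\in\mathcal U$ can be chosen so that
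\begin{equation}\label{eq:almost}
\overline{\{E(\bar u+w)\mid\|w\|\leq\eps\}}\ \text{ is a neighbourhood of }E(\bar u)\text{ for all small }\eps.
\end{equation}
Under (b), take $m=1$ and $\bar u=0$. Under (d), use a countable atlas. The orbit is a countable union of sets $E(\mathcal U)$, so one of them is not meagre. Let $\mathcal V$ range over a countable base of $\mathcal U$. The boundaries of the closed sets $\overline{E(\mathcal V)}$ are nowhere dense, so some $E(\bar u)$ lies on none of them. This gives \eqref{eq:almost}.

Let $y_i$ be the point reached by $\bar u$ at time $i$, so that $y_0=q_0=0$. By compactness, after subdividing and relabelling the time intervals, we may assume the following for some $R>0$. In the $i$-th chart, $\xi$ extends holomorphically to the complex ball $O_i$ of center $y_{i-1}$ and radius $R$, and $\sup_{O_i}|\xi|\cdot\int_{i-1}^i|\bar u|\leq R/100$.

\textit{Step 2: families of vector fields.} Let $\Gamma$ be the unit ball of $\B$. We consider families $(Y^\gamma)_{\gamma\in\Gamma}$ of holomorphic vector fields, with brackets taken for each $\gamma$ and convergence uniform in $\gamma$. Let $\mathfrak h_i$ be the real Lie algebra generated by the families $(\xi w_\gamma)$, where the maps $w_\gamma:O_i\to\HH_\C$ are holomorphic, uniformly bounded, and real at real points. Its elements are bounded on every smaller concentric ball. We need two facts.

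First, let $W\in\mathfrak h_i$ and $t\in[i-1,i]$. The pull-back of $W$ by the flow of $\bar u$ from time $i-1$ to time $t$ is
$$\sum_{l\geq0}\int_{i-1<t_1<\dots<t_l<t}[X_{\bar u(t_1)},[\dots,[X_{\bar u(t_l)},W]\dots]]\,dt_1\cdots dt_l.$$
On the ball of half radius $\frac12O_i$, the terms and the remainders decay geometrically, by Cauchy's inequality as in \eqref{eq:cauchy}. Since $\bar u$ does not depend on $\gamma$, each term is a Bochner integral of elements of $\mathfrak h_i$. So the pull-back lies in the closure of $\mathfrak h_i$ on $\frac12O_i$.

Second, for $1\leq i<m$, there is a complex neighbourhood $V_i$ of $y_i$ on which $\mathfrak h_{i+1}$ lies in the closure of $\mathfrak h_i$. Indeed, in the $i$-th chart and trivialization, a generator of $\mathfrak h_{i+1}$ reads $(\xi\tilde w_\gamma)$. The $\tilde w_\gamma$ are holomorphic and uniformly bounded on a ball around $y_i$ that depends only on the transition maps. Their Taylor polynomials of any given degree define a generator of $\mathfrak h_i$. They converge on a smaller ball, with all derivatives and uniformly in $\gamma$, so brackets converge too.

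Shrink $V_{m-1},\dots,V_1$ in turn, and choose a complex ball $V_0$ of radius $R_0$ around $0$, so that $V_{i-1}\subset\frac12O_i$ and the $i$-th piece of the flow maps $V_{i-1}$ into $V_i$ for $i<m$. We also arrange that the transition maps and their inverses have bounded derivatives on these sets. Let $\bar P^t$ be the flow of $\bar u$ from time $0$ to time $t$, and put
$$\zeta(t)a=(\bar P^t)^*X_a\quad\text{on }V_0.$$
On each piece, $\zeta$ is a uniformly continuous function of $t$, with values in the bounded operators from $\HH$ to bounded holomorphic fields on $V_0$. Apply the two facts alternately, going backwards along the pieces. We find that, for each $t$ and each bounded family $(a_\gamma)$ in $\HH$, the family $(\zeta(t)a_\gamma)$ lies in the closure $\overline{\mathfrak h_1}$ of $\mathfrak h_1$ on $V_0$.

\textit{Step 3: conclusion.} For small $w$, variation of constants gives $E(\bar u+w)=\bar P^m(z_w(m))$, where $z_w$ is the trajectory of $\zeta(t)w(t)$ from $0$. Fix a small $\eps$ with $\eps\sup_t\|\zeta(t)\|\leq\sigma R_0$. By \eqref{eq:almost}, there are $\delta>0$ and controls $w_\gamma$ such that
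$$\|w_\gamma\|\leq\eps,\qquad|z_{w_\gamma}(m)-\delta\gamma|\leq\delta/20\qquad\text{for all }\gamma\in\Gamma.$$
For each $\gamma$, cut $[0,m]$ into $n$ consecutive intervals $J_l^\gamma$ on which $\int|w_\gamma|\leq\eps/n$, and put $Y_l^\gamma=\int_{J_l^\gamma}\zeta(t)w_\gamma(t)\,dt$. Approximating $\zeta$ uniformly by step functions shows that $(Y_l^\gamma)_\gamma\in\overline{\mathfrak h_1}$.

On $\frac12V_0$, the flow of $\zeta w_\gamma$ over $J_l^\gamma$ and the map $e^{Y_l^\gamma}$ differ by $O(n^{-2})$, and both are $(1+C/n)$-Lipschitz. So for $n$ large, independent of $\gamma$, the points $x_\gamma=e^{Y_n^\gamma}\circ\dots\circ e^{Y_1^\gamma}(0)$ satisfy $|x_\gamma-\delta\gamma|\leq\delta/10$.

A bounded family $(Y^\gamma)$ defines the holomorphic field $(q_\gamma)\mapsto(Y^\gamma(q_\gamma))$ on the ball of radius $R_0$ in $\ell^\infty(\Gamma,\B_\C)$. After rescaling this ball, apply Lemma \ref{lem:cone} to $\mathfrak g=\mathfrak h_1$ and to the step function with successive values $(nY_l^\gamma)_\gamma$, $l=1,\dots,n$. Its endpoint is $(x_\gamma)$, of norm at most $11\delta/10$. Since $\frac14\cdot\frac{11}{10}+\frac1{10}<\frac12$, we obtain a single element $(Y^\gamma)\in\mathfrak h_1$ with
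$$|Y^\gamma(0)-\delta\gamma|\leq\delta/2\qquad\text{for all }\gamma\in\Gamma.$$
By Lemma \ref{lem:baire}, all the vectors $Y^\gamma(0)/\delta$ lie in one set $\Sigma_N^k(0)$. This is (a).
\end{proof}

\begin{remark}
Separability cannot be omitted, because of one-leaf foliations like those known on non-metrizable manifolds. Let $\mathcal N=\ell^2(\R)\setminus\{0\}$. The discrete group $\R$ acts isometrically on $\mathcal N\times\R$, by translating both the index and the last coordinate. Each point is at positive distance from the set of its other translates, so the quotient $M$ is an analytic Hilbert manifold. The distribution $T\mathcal N$ descends to $M$. It is integrable of codimension one, so $\CR$ never holds. Yet $\mathcal N\times\{0\}$ maps onto $M$, so there is a single orbit.
\end{remark}

\section{Geodesics and the Hamiltonian flow}

Following \cite{Arg}, a horizontal curve is a \textit{local geodesic} if, for each $t_0$ and each $t_1>t_0$ close enough to $t_0$, its restriction to $[t_0,t_1]$ is shortest among the horizontal curves with the same endpoints in some neighbourhood of that arc.

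\subsection{Statement and proof of the theorem}

Let $H(q,p,a)=p(\xi_qa)-\frac12g_q(a,a)$. Let $\tau M$ be a smooth Banach bundle over $M$, with a smooth bundle morphism $\iota:\tau M\to T^*M$. For $(q,\lambda)\in\tau M$, write $p=\iota_q\lambda$. We make three assumptions.
\begin{itemize}
\item[(H1)] There is a continuous map $(q,\lambda)\mapsto u\in\h_q$ such that $g_q(u,\cdot)=p\circ\xi_q$. Thus $u$ maximizes $H(q,p,\cdot)$.
\item[(H2)] There is a locally Lipschitz vector field on $\tau M$ whose integral curves satisfy, in charts,
$$\dot q=\xi_qu,\qquad\dot p=-\partial_qH(q,p,u).$$
\item[(H3)] Each point of $\tau M$ lies on a Lipschitz local section $\lambda_0$ such that $\iota\lambda_0$ is the differential of a function.
\end{itemize}
In \cite[Section 3.5]{Arg}, $\iota$ has dense range, $u$ is smooth and the vector field is $\mathcal C^2$. Assumption (H3) is implicit in the proof given there, which uses the same covector at all points of a chart. It holds whenever $\iota_q$ does not depend on $q$ in suitable charts, and in particular for $\tau M=T^*M$.

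\begin{theo}\label{th:ham}
Under (H1)--(H3), every integral curve of the vector field of (H2) projects to a local geodesic. Lipschitz continuity in (H2) cannot be replaced by any modulus of continuity $\mu$ with $\mu(s)/s\to\infty$ as $s\to0$, and (H3) cannot be omitted. Both claims hold even if $u$ is smooth and $\iota$ is injective with dense range.
\end{theo}

\begin{proof}[Proof of the first assertion]
As in \cite{Arg}, we build a calibration from a field of extremals. We use difference estimates in place of derivatives of the flow.

Take $t_0=0$, and let $\bar q$ be the projection of the given curve. Choose $\lambda_0$ as in (H3) through its initial point, with $\iota\lambda_0=dS_0$. For $y$ near $\bar q(0)$, let $q_y,p_y,u_y$ describe the integral curve issued from $(y,\lambda_0(y))$. On a short interval $[0,T]$, the maps $q_y$ and $p_y$ are Lipschitz in $(t,y)$, the map $u_y$ is continuous and bounded, and $y\mapsto q_y(t)-y$ is $\frac12$-Lipschitz. Hence, reducing $T$, the map $y\mapsto q_y(t)$ has an inverse on a fixed ball $W$ containing $\bar q([0,T])$, and this inverse is Lipschitz in both variables. Define $S$ on $[0,T]\times W$ by
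$$S(t,q_y(t))=S_0(y)+\int_0^t\ell_y,\qquad\ell_y=\tfrac12g_{q_y}(u_y,u_y).$$

We claim that $\partial_qS(t,q_y(t))=p_y(t)$. Drop the index $y$, use primes for a nearby point $y'$, and put $\delta=q'-q$. The Hamiltonian equations give
$$\ell'-\ell-\frac d{dt}\big(p(\delta)\big)=-H(q',p,u')+H(q,p,u)+\partial_qH(q,p,u)\delta.$$
Expand $H(q',p,u')$ to first order at $q$, and use $H(q,p,u')\leq H(q,p,u)$. The right-hand side is then at least $-C|\delta|(|\delta|+|u'-u|)$. By continuity, this bound is $o(|y'-y|)$, uniformly in $t$. Moreover $S_0(y')-S_0(y)=p(0)\delta(0)+O(|y'-y|^2)$. Integrating in time,
$$S(t,q'(t))-S(t,q(t))\geq p(t)\delta(t)-o(|y'-y|).$$
Exchanging $y$ and $y'$ gives the opposite inequality with $p'$ in place of $p$. Since $|p'-p|\leq C|y'-y|$ and $|y'-y|\leq2|\delta(t)|$, the claim follows.

Thus $\partial_qS$ is continuous. Differentiating along $q_y$ then gives $\partial_tS=\ell_y-p_y(\dot q_y)=-\ell_y$, so $S$ is of class $\mathcal C^1$. At $(t,q_y(t))$, for all $a\in\HH$,
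$$\partial_tS+\partial_qS(\xi a)=\tfrac12g(a,a)-\tfrac12g(a-u_y,a-u_y)\leq\tfrac12g(a,a),$$
with equality along $\bar q$. Therefore, for $t_1\leq T$, the curve $\bar q$ minimizes the action among the horizontal curves $[0,t_1]\to W$ with the same endpoints.

Finally, let a competitor have control $v$ and length $L$. Reparametrize it on $[0,t_1]$ proportionally to $\int(\sqrt{g(v,v)}+\eta|v|+\eta)$. Its control becomes bounded, and its action is at most $(L+O(\eta))^2/(2t_1)$. Letting $\eta\to0$ and using the Cauchy--Schwarz inequality, we see that $\bar q$ has length at most $L$ on $[0,t_1]$.
\end{proof}

\subsection{Optimality of the assumptions}

The next two examples complete the proof of Theorem \ref{th:ham}. In both, the extremal has constant speed, so a competitor with smaller action on the same interval is shorter.

\begin{example}[The Lipschitz condition is optimal]
Let $\mu$ be nondecreasing, with $\mu(s)/s\to\infty$ as $s\to0$. Choose $0<\delta_n\leq4^{-n}$ such that $\mu(s)\geq n2^ns$ for $s\leq\delta_n$, and let $a_n=\delta_n^n$. Let $\phi:\R\to[0,1]$ be smooth and compactly supported, with $\phi(s)=s^2$ near $0$. The function
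$$f(x)=\sum_{n\geq1}na_n\delta_n^2\,\phi(x_n/\delta_n)$$
is smooth on $\ell^2$, because each differentiated series converges uniformly, and $f<1/2$. On $\R\times\ell^2$, with coordinates $(\theta,x)$, take $\xi=\id$ and
$$g=(1-f(x))\,d\theta^2+\sum_na_n\,dx_n^2.$$
Let $\tau M$ consist of the covectors $(p_\theta,(a_n\lambda_n)_n)$ with $(p_\theta,\lambda)\in\R\times\ell^2$. Then (H1) and (H3) hold, and the Hamiltonian equations read
$$\dot\theta=\frac{p_\theta}{1-f(x)},\qquad\dot x=\lambda,\qquad\dot p_\theta=0,\qquad\dot\lambda_n=-\frac{\dot\theta^2}2\,n\delta_n\phi'(x_n/\delta_n).$$
Since $n\min(\delta_n,s)\leq2^{-n}\mu(s)$ for all $s>0$, this vector field locally has modulus of continuity $C\mu$.

The line $\theta=t$, $x=0$ is the projection of an integral curve. On $[0,T]$, perturb it by $x_n=\eps\sin(\pi t/T)$, with $\eps$ small. The action changes by $\frac T4a_n\eps^2(\pi^2/T^2-n)$, which is negative for large $n$. So the line is not a local geodesic.
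\end{example}

\begin{example}[Assumption (H3) is needed]
We use the cheap loops of weak Heisenberg metrics, as in \cite{MT}. Let $c_n=2^{-n}$ and $a_n=4^{-n}$. On $\R\times\ell^2(\mathbb N,\C)\times\ell^2(\mathbb N,\R)$, with controls $(s,v,w)$ in the same space, consider
$$\dot\theta=s,\qquad\dot x=v,\qquad\dot z_n=w_n+\operatorname{Im}(\bar x_nv_n),\qquad g=s^2+\sum_n\big(a_n|v_n|^2+w_n^2\big).$$
Here $\xi$ is invertible, so a covector is determined by its maximizing control. In these terms, the Hamiltonian equations are $\dot s=0$, $\dot w=0$ and $a_n\dot v_n=2iw_nv_n$. Let $\tau M$ be the trivial bundle with fiber coordinates $(s,\lambda,\nu)\in\R\times\ell^2(\mathbb N,\C)\times\ell^2(\mathbb N,\R)$, and define $\iota$ by
$$v_n=e^{-1/a_n}\,e^{2i\theta c_n/a_n}\lambda_n,\qquad w_n=c_ns+a_n\nu_n.$$
Then $\iota$ is smooth and injective, with dense range. The equations become $\dot s=0$, $\dot\nu=0$ and $\dot\lambda_n=2i\nu_n\lambda_n$. So (H1) and (H2) hold with smooth data.

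For $s=1$ and $\lambda=\nu=0$, we get the line $\theta=t$, $x=0$, $z_n=c_nt$. On $[0,T]$, replace $w_n$ by $0$, and let $x_n$ run once, counterclockwise and at constant speed, around a circle through $0$ of area $c_nT/2$. The endpoints are unchanged, and the action changes by $\pi a_nc_n-c_n^2T/2$. This is negative for large $n$, and the new curves converge uniformly to the line as $n\to\infty$. So the line is not a local geodesic.
\end{example}

\end{document}
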